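\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\CP{{\mathbb{CP}}}
\def\F{\mathcal F}
\def\dbar{\bar\partial}

\begin{document}

\title{Taut foliations of any codimension have branched transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oriented foliation of a closed manifold, of any dimension and codimension, is
homologically taut if and only if some closed branched transversal meets every leaf. The
same holds for laminations, as Deroin conjectured. In codimension 1, and in any codimension
when the leaves are surfaces, we determine exactly when there is a map to a sphere that is a
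branched cover on each leaf.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a compact metrizable space of finite dimension, and let $\F$ be a lamination of
$X$ by smooth oriented $p$-manifolds, for example an oriented foliation of a closed manifold.
Functions, forms and changes of coordinates are called {\em smooth} if all their derivatives
along leaves are continuous on $X$. A {\em foliation cycle} is a nonzero invariant transverse
measure $\mu$. Integration along leaves pairs $\mu$ with the \v Cech cohomology $H^p(X;\R)$,
and we call a class $\alpha$ {\em positive} if $\alpha[\mu]>0$ for every foliation cycle. One
says that $\F$ is {\em taut} (or homologically taut) if any of the following holds:
\begin{enumerate}
\item{no foliation cycle pairs trivially with all of $H^p(X;\R)$;}
\item{some class in $H^p(X;\Q)$ is positive; or}
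\item{some closed $p$-form is a volume form on every leaf.}
\end{enumerate}
The equivalence goes back to Sullivan \cite{Sullivan_cycles}; see Lemma~\ref{forms}.

On a 3-manifold, tautness also has two geometric descriptions. There is a closed transversal
through every leaf; and, by Calegari \cite{Calegari}, there is a map to $S^2$ that is a
branched cover on every leaf. Both descriptions fail in higher codimension
(\S~\ref{twistor}). This paper is about what replaces them.

A {\em multi-transversal} is a function $m:X\to\Z_{\ge 0}$ such that each point $x$ has
arbitrarily small flow box neighborhoods in which the sum of $m$ over every plaque equals
$m(x)$. Thus $m$ marks a discrete set of points with multiplicity on each leaf. These points
move continuously from leaf to leaf, and may collide, but are never created or destroyed.
We say $m$ is {\em total} if its support meets every leaf.

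\begin{theorem}[Branched Transversal]\label{Theorem_A}
The lamination $\F$ is taut if and only if it has a total multi-transversal.
\end{theorem}

This was conjectured by Deroin \cite[\S~2]{Deroin}, who proved it for $p=2$ under the
assumption that $\F$ has no vanishing cycle.

By a {\em branched cover} we mean a continuous map between oriented $p$-manifolds that is
open, has discrete fibers, and has positive local degree everywhere. A continuous map
$\phi:X\to S^p$ is a {\em leafwise branched cover} if it is a branched cover on each leaf.

\begin{theorem}[Branched Covering]\label{Theorem_B}
Suppose either that $p\le 2$, or that $\F$ is a codimension 1 foliation of a closed oriented
manifold. There is a leafwise branched cover $\phi:X\to S^p$ if and only if some positive
class $\alpha\in H^p(X;\Q)$ satisfies $\alpha^2=0$. If $p=2$, then $\phi$ can be chosen
holomorphic for any given leafwise complex structure.
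\end{theorem}

In codimension 1 the equation $\alpha^2=0$ is automatic. So {\em a codimension 1 foliation
in any dimension is taut if and only if it leafwise branch covers a sphere}; the theorem of
\cite{Calegari} is the case $p=2$. Theorem~\ref{Theorem_B} also covers every oriented
foliation of a closed oriented 4-manifold. Its condition is necessary for all $\F$, but we do
not know whether it is sufficient when $p\ge3$ and the codimension is at least 2.

\begin{proof}[Proof of necessity in both theorems]
A total multi-transversal represents a positive class, by Proposition~\ref{counting}. So if
there is one, $\F$ is taut.

Let $\phi$ be a leafwise branched cover, and let $y\in S^p$. Degree is stable under
perturbation, so the fiber $\phi^{-1}(y)$, weighted by local degrees, is a multi-transversal.
The image of the closure of a leaf is open and closed in $S^p$. Hence this closure meets the
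fiber, and therefore so does the leaf. Thus the multi-transversal is total. It represents
the pullback of the generator of $H^p(S^p)$, which is then a positive class of square zero.
\end{proof}

The converse directions were known in the following situations.

\medskip

{\bf Paths.} For flows they are Schwartzman's criterion for a cross-section
\cite{Schwartzman}. In codimension 1, Theorem~\ref{Theorem_A} is due to Goodman
\cite{Goodman}: one follows a transverse path until it closes up. The combinatorial
constructions in \cite{Calegari} start from such loops, and then use the topology of
branched covers between surfaces.

\medskip

{\bf Holomorphic sections.} For $p=2$, Ghys \cite{Ghys} and Deroin \cite{Deroin} construct
leafwise holomorphic sections of positive line bundles. The zeros of a section form a
multi-transversal, and the ratio of two sections is a meromorphic function. However, once the
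codimension is at least 2, two sections can be forced to have common zeros, where the
ratio is undefined.

\medskip

Neither tool is available for a general lamination. We prove Theorem~\ref{Theorem_A} by
converting a closed form into a polyhedral cycle all of whose faces cross the leaves
positively. Theorem~\ref{Theorem_B} needs two further constructions: a way to deform
branched covers in any dimension, and a way to keep the zeros of holomorphic sections
apart. All three are in \S~\ref{constructions}.

\section{Examples}

\subsection{Flows}\label{flows}

Let $p=1$. A positive rational class is represented by a closed 1-form which is positive on
leaves (Lemma~\ref{forms}). A multiple of it has integer periods near $X$, and integrates to
a map $X\to S^1$ which is strictly increasing on each leaf. This is Schwartzman's argument,
and it proves Theorem~\ref{Theorem_B} for $p=1$.

\subsection{The twistor fibration}\label{twistor}

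Foliate $\CP^3$ by the fibers of the twistor fibration $\CP^3\to S^4$, which are projective
lines. The hyperplane class $u$ is positive, so the foliation is taut. Every positive class
is a nonzero multiple of $u$, and $u^2\ne0$. So there is no leafwise branched cover to $S^2$.

There is no closed transversal either. It would be a covering space of $S^4$, and so would
give a section $s$. The generator of $H^4(S^4)$ pulls back to $\pm u^2$, so $s^*u^2\ne0$;
but $s^*u\in H^2(S^4)=0$. On the other hand, a generic quartic surface contains no line. It
meets each leaf in four points counted with multiplicity, and is a total multi-transversal.

\subsection{Anosov flows}

Let $\F$ be the weak stable foliation of a smooth Anosov flow on a closed manifold, and
suppose it is oriented. The flow contracts leafwise volume, whereas it would preserve the
integral of this volume against a foliation cycle. So there are no foliation cycles, and
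every class is positive, including $0$. Thus $\F$ always has a total multi-transversal. If
the stable bundle has rank 1, then $\F$ leafwise branch covers $S^2$, whatever the
codimension.

\section{Three constructions}\label{constructions}

We shall use Thurston's Jiggling Lemma \cite[\S~5]{Thurston} in the following form. Given a
continuous plane field on a triangulated manifold, there is an arbitrarily fine subdivision,
and a small perturbation of it, which is in {\em general position} over a given compact
set. This means that the plane at each point of a top-dimensional simplex is transverse to
(the translates of) all faces of complementary dimension.

\subsection{Positive forms}

Smooth forms along leaves make up a complex of fine sheaves containing the constants. So a
class in $H^p(X;\R)$ has smooth leafwise representatives, well defined up to exact forms. By
\cite{Sullivan_cycles}, foliation cycles are the same as nonzero linear functionals on
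leafwise $p$-forms that are nonnegative on positive forms and vanish on exact forms.

\begin{lemma}[Positive forms]\label{forms}
If no foliation cycle pairs trivially with $H^p(X;\R)$, there is a positive rational class.
For any positive class $\alpha$ there is an embedding $X\subset\R^N$, which is a smooth
immersion on leaves, and a closed $p$-form $\omega$ defined near $X$, which represents
$\alpha$ and is positive on leaves.
\end{lemma}
\begin{proof}
The positive forms are an open convex cone in the sup norm. If this cone missed the linear
space of all representatives of all classes, the Hahn--Banach theorem would give a foliation
cycle annihilating that space. So some class has a positive representative, and then so does
a nearby rational class. Likewise, if the cone missed the affine space of representatives of
$\alpha$, there would be a foliation cycle with $\alpha[\mu]\le0$.

The transversals of flow boxes have finite dimension, so they embed in Euclidean space.
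Multiplying the resulting coordinates by bump functions embeds $X$ in the usual way. The
class $\alpha$ is represented by a closed form $\omega_0$ on a neighborhood, and
$\omega_0+d\eta$ is positive on leaves for some leafwise form $\eta$. Write $\eta$ as a finite
sum of terms $g_0\,dg_1\wedge\dots\wedge dg_{p-1}$, and add the functions $g_i$ to the
embedding as new coordinates. Now $\eta$ extends to the ambient space, and we put
$\omega=\omega_0+d\eta$.
\end{proof}

\subsection{Polyhedral cycles}\label{polyhedral}

Fix a positive rational class $\alpha$, and $X\subset\R^N$ and $\omega$ as in
Lemma~\ref{forms}. We may assume $q:=N-p\ge1$. Extend the tangent planes of $\F$ to a
continuous oriented plane field $\xi$ on an open neighborhood $U$ of $X$, small enough that
$\omega$ is positive on $\xi$. Let $\pi_x$ be orthogonal projection to $\xi_x^\perp$.

An oriented affine $q$-simplex in $U$ is {\em positive} if, at each of its points, $\xi$
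followed by its tangent plane gives the orientation of $\R^N$. By a {\em cycle} we mean a
polyhedral $q$-chain whose boundary misses $X$. It has a class in
$H_q(\R^N,\R^N-X)\cong H^p(X)$. A chain is {\em positive} if it is a sum of positive
simplices with positive coefficients.

\begin{proposition}[Positive cycles]\label{cycles}
Some positive multiple of $\alpha$ is the class of a positive integral cycle $Z$ that meets
every leaf. We can require $Z$ to contain any given finite collection of positive simplices.
\end{proposition}

\begin{proof}
Let $C$ be the sum of the given simplices. Choose compact sets $U_0\subset U_1\subset U$,
where $U_0$ is a neighborhood of $X\cup C$ and $U_1$ is a neighborhood of $U_0$. We work with
real coefficients until the last step.

\medskip

{\bf Step 1: decomposing the form.} Let $V$ be the field of $q$-vectors dual to $\omega$, so
that $\zeta\wedge V=\omega(\zeta)\,e_1\wedge\dots\wedge e_N$ for every $p$-vector $\zeta$.
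Then $V(x)$ lies in the open half-space $\xi_x\wedge V>0$. The boundary of this half-space is
spanned by decomposable $q$-vectors. Hence the integral decomposable $q$-vectors in the
half-space generate a dense convex subcone, which must be the whole open half-space. In
particular $V(x)$ is interior to the cone spanned by finitely many of them. A partition of
unity now gives a finite sum
$$V=\sum_j a_jV_j\quad\text{on }U_1 .$$
Here $a_j\ge0$ is smooth with compact support in $U$, and $V_j$ is a wedge of $q$ vectors in
$\Z^N$, with $\xi\wedge V_j>0$ on the support of $a_j$. There is $c>0$ with
$\max_ja_j\ge 2c$ on $U_1$.

Let $\Pi_j$ be the standard triangulation into $q!$ simplices of the parallelepiped spanned
by these $q$ vectors. Replacing the vectors by large multiples, and rescaling $a_j$ and $c$,
we may assume:
\begin{enumerate}
\item[$(*)$] for $x$ in the support of $a_j$ and each simplex $u$ of $\Pi_j$, the set
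$\pi_x(u)$ contains the ball of radius $4N$ about the projection of the barycenter of $u$.
\end{enumerate}

\medskip

{\bf Step 2: an almost positive cycle.} Consider the real chain complex of the abstract
infinite simplex with vertex set $\Z^N$. It is a free resolution of $\R$ over the group ring
of $\Z^N$, so its coinvariants have homology $\Lambda^*\R^N$. In the coinvariants, $\Pi_j$ is
a cycle with class $V_j$. Let $Q_I$ be the triangulated unit coordinate $q$-cubes, let
$V_{j,I}$ be the components of $V_j$, and let $t_i$ be translation by $e_i$. It follows that
there are finite chains $W_j$ and $Y_{j,i}$ with
\begin{equation}\label{homologous}
\Pi_j-\sum_IV_{j,I}Q_I=\partial W_j+\sum_i(t_i-1)Y_{j,i}.
\end{equation}
Let $R$ bound the diameters of all the simplices here.

Let $\delta$ be a small positive rational number. From now on constants are independent of
$\delta$. For a function $a$ and a chain $Y$, write
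$$a*Y:=\sum_{y\in\delta\Z^N\cap U_1}a(y)\,(y+\delta Y).$$
Give each cube $y+\delta Q_I$ the coefficient $\delta^{-p}\int\omega$, where the integral is
over the dual $p$-cube. Since $\omega$ is closed, the result is a cycle $z_0$ in the class
$\delta^{-p}\alpha$. This coefficient is $V_I(y)+O(\delta)$. Also, summation by parts shows
that $a_j*(t_i-1)Y_{j,i}$ has coefficients $O(\delta)$ near $U_0$. So by \eqref{homologous},
$$z_0+\partial\sum_ja_j*W_j=P+E,\qquad P:=\sum_ja_j*\Pi_j,$$
where the simplices of $E$ that meet $U_0$ have coefficients $O(\delta)$. Discard the other
simplices of $E$. Then $P+E$ is still a cycle in the class $\delta^{-p}\alpha$, and $P$ is
positive. We call a simplex of $y+\delta\Pi_j$ {\em heavy} if $a_j(y)\ge c$.

\medskip

{\bf Step 3: general position.} Fix a small $\epsilon>0$. We move each vertex by less than
$\epsilon\delta$ so as to achieve the following, for suitable constants $b_i>0$. Whenever
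$i\le q$, and $i+1$ distinct vertices lie within $R\delta$ of a lattice point $y$, the simplex
on the moved vertices has image under $\pi_y$ of $i$-dimensional volume at least
$b_i\delta^i$.

To do this, move the vertices one at a time. Each new vertex is subject to a bounded number
of conditions. Each condition excludes a neighborhood of a proper affine subspace, of width
$i\delta b_i/b_{i-1}$. If these ratios are small enough, some position is left.

The class of the cycle is unchanged. For small $\epsilon$ and $\delta$ the chain $P$ stays
positive, and $(*)$ holds for heavy simplices with radius $3N\delta$. Every simplex of $E$ now
makes a definite angle with $\xi$, and we orient it positively.

\medskip

{\bf Step 4: absorbing the error.} Write the cycle as $P+(E-\delta C)+\delta C$. Subdivide
$E-\delta C$ into simplices of diameter less than $\delta$, boundedly many of which meet any
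ball of radius $\delta$. Let $e$ be one of them, with negative coefficient $-w$; thus
$w=O(\delta)$. Pick $x\in e$. Since all lattice translates of $\delta\Pi_j$ occur in $P$,
there is a heavy simplex $u$ with barycenter within $N\delta$ of $x$. By $(*)$, the set
$\pi_x(e)$ lies in $\pi_x(u)$, at distance at least $\delta$ from its boundary.

The planes of $u$ and $e$ are graphs of affine maps $f_u,f_e:\xi_x^\perp\to\xi_x$. There is a
constant $K$ which bounds their slopes, and such that $|f_e-f_u|\le K\delta$ on $\pi_x(u)$.
Let $d$ be distance to the boundary of $\pi_x(u)$, a piecewise linear function. Truncate each
coordinate of $f_e-f_u$ to lie in $[-Kd,Kd]$, and add the result to $f_u$. This gives a
piecewise linear map on $\pi_x(u)$ of bounded slope. Its graph $u'$ contains $e$, and
$\partial u'=\partial u$. Because $\xi$ is continuous and $u'$ lies within $O(\delta)$ of $x$,
the chain $u'$ is positive when $\delta$ is small.

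Replace $w(u-e)$ by the positive chain $w(u'-e)$. The difference $w(u'-u)$ is a boundary in
$\R^N$, so the class does not change. Do this for every $e$. Each heavy simplex is used a
bounded number of times, so it loses weight $O(\delta)$ and keeps a positive coefficient.

We now have a positive cycle containing $C$ and all heavy simplices. It meets every leaf.
Indeed, at scale $\delta$ the leaf through $x\in X$ is nearly the plane $x+\xi_x$, and by
$(*)$ this plane crosses a heavy simplex well inside its boundary.

\medskip

{\bf Step 5: rounding.} Keep the simplices fixed and vary the coefficients. The conditions
that the chain be a cycle, and that its class be $\delta^{-p}\alpha$, are linear equations
over $\Q$. They have a positive real solution, hence a positive rational one. Clear
denominators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem_A}]
Suppose $\F$ is taut, and take $Z$ from Proposition~\ref{cycles}. Its simplices are
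transverse to the leaves, so its support meets each leaf in a discrete set. For $x\in X$, let
$D$ be a small ball about $x$ in its leaf, whose closure meets $Z$ at most in $x$. Define
$m(x)$ to be the intersection number of $D$ with $Z$.

Suppose $x$ is in the support of $Z$. An open set of arbitrarily small translates of $D$ meet
the interior of a simplex. A generic one misses all proper faces, and each of its
intersections with $Z$ is positive. So $m(x)\ge1$. The intersection number with $Z$ does not
change when $D$ is moved to a nearby plaque, and there it is the sum of the values of $m$.
Hence $m$ is a total multi-transversal.
\end{proof}

\subsection{Alexander maps}\label{Alexander}

In this subsection we prove Theorem~\ref{Theorem_B} in codimension 1, for $p\ge2$.

All our maps to $S^p=\R^p\cup\infty$ are {\em piecewise embeddings}: the domain is a locally
finite union of compact sets, on each of which the map is an embedding, orientation-preserving
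on the interior. Such a map has discrete fibers. Counting preimages of generic points shows
that its local degrees are positive, so it is a branched cover. An {\em isotopy} of such maps
on a ball $B$ is a path of them, constant on $\partial B$. We often use the fact that a
homeomorphism of a ball fixing the boundary is isotopic to the identity rel.\ boundary, by
coning.

A point is {\em regular} if the map is injective near it. The other points of a branched
cover form a closed set of dimension at most $p-2$ \cite{Vaisala}, so the regular set is
connected. Regular points are those of local degree 1, and therefore persist in continuous
families.

Let $\theta$ be the angular coordinate on $S^p$ about a great $(p-2)$-sphere $\Gamma$, and
let $\Sigma$ be the hemisphere $0\le\theta\le\pi$. The map $w:\Sigma\to S^p$ that triples
$\theta$ is the identity on $\partial\Sigma$. Suppose $f$ embeds a ball $c$ onto $h(\Sigma)$,
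where $h$ is an orientation-preserving homeomorphism of $S^p$, smooth near some point of
$\Sigma$. To {\em plumb} $f$ along $c$ is to replace $f|c$ by $hwh^{-1}f$. This raises the
degree by 1.

Any two plumbings of $f$ are isotopic. To see this, precompose $h$ with M\"obius
transformations that shrink $\Sigma$ towards a point where $h$ is smooth. Then deform $h$ to
be a M\"obius transformation on $\Sigma$, and, by coning, on the other hemisphere too. A
plumbing of this kind along a small ball can be slid along any path of regular points.
Because regular points persist, isotopic maps also have isotopic plumbings. We call two maps
{\em stably isotopic} if they become isotopic after each is plumbed some number of times.
This is an equivalence relation.

Now let $B$ be a PL $p$-ball divided into convex cells, not necessarily face to face, and let
$g:B\to\R^p$ be continuous, and affine and injective on each cell. Call a cell {\em negative}
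if $g$ reverses its orientation. On each negative cell $c$, replace $g$ by an embedding onto
the closure of $S^p-g(c)$ with the same boundary values. The result is a piecewise embedding,
well defined up to isotopy, which we call the {\em flip} of $g$.

\begin{lemma}[Stable isotopy]\label{stable}
Let $g,g':B\to\R^p$ be affine and injective on the simplices of two PL triangulations of $B$.
If $g=g'$ on $\partial B$, then their flips are stably isotopic.
\end{lemma}
\begin{proof}
First we bisect a cell $c$ by a hyperplane. If $c$ is not negative, nothing changes.
Otherwise, choose a homeomorphism of $S^p$ which takes $g(c)$ to $\{-\pi\le\theta\le0\}$ and
the new wall to $\{\theta=-\pi/2\}$. The old flip may be taken to be $\theta\mapsto-\theta$ on
$c$. Plumbing along $c$ gives $\theta\mapsto-3\theta$. This fixes the wall, and embeds each
half of $c$ onto the closure of the complement of its image. So it is the new flip.

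A triangulation and any linear subdivision of it have a common refinement that is obtained
from each by bisections. Hence we may assume that $g$ and $g'$ use the same triangulation.

Perturb the images of the interior vertices to generic positions. Then carry $g$ to $g'$ by
moving these vertices one at a time along straight lines. In each simplex, the face spanned by
the vertices in $\partial B$ stays embedded. So, by genericity, a $p$-simplex $c$ degenerates
only when the moving vertex crosses the hyperplane of the opposite facet transversely, at a
point not in the span of a smaller face. Between such moments the flips form an isotopy.

Consider such a moment $t=0$. Reversing time if need be, suppose that $c$ is negative for
$t<0$. Write $\R^p=\R^{p-1}\times\R$, with the motion vertical. The projection $D$ of $g_t(c)$
to $\R^{p-1}$ is independent of $t$. No facet is vertical, so $\partial c$ is the union of two
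disks which $g_t$ maps to graphs over $D$. After a vertical shear depending continuously on
$t$, these are the graphs of $0$ and of $tu$, where $u$ is positive inside $D$ and zero on
$\partial D$.

Cut $S^p$ open along $D\times0$. Identify the resulting ball with $c$, so that the upper lip
is the first disk and the lower lip is the second. For small $|t|$, let $f_t:c\to S^p$ be the
identity, except that each segment $y\times[-1,0]$ below the cut is stretched linearly onto
$y\times[-1,tu(y)]$. This is a continuous family of piecewise embeddings, equal to $g_t$ on
$\partial c$.

For $t<0$, the map $f_t$ embeds $c$ onto the closure of the complement of $g_t(c)$, so it is
the flip. For $t>0$, identify $g_t(c)$ with $\Sigma$ and $\partial D$ with $\Gamma$. Then $f_t$
identifies $c$ with the abstract sector $0\le\theta\le3\pi$, as does the plumbing of $g_t$
along $c$. The two maps therefore differ by a homeomorphism of $c$ fixing $\partial c$, and are
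isotopic.

Simplices that degenerate at the same moment can be treated independently. So the flips just
before and just after each such moment are stably isotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem_B} in codimension 1]
Let $\F$ be taut on the connected manifold $X$. The idea is to use Alexander's branched cover
\cite{Alexander} on each leaf. It jumps at finitely many places, where we repair it with
Lemma~\ref{stable}.

\medskip

{\bf The map away from the vertices.} Choose a fine smooth triangulation of $X$ in general
position with respect to $T\F$. Near each simplex the plaques are the level sets of a
continuous {\em height} function $H$. It increases strictly along any path in the simplex
whose velocity is a positive combination of upward edge vectors.

Suppose that a plaque meets the interior of a simplex $\sigma$ and contains none of its
vertices. Let $\sigma^-$ and $\sigma^+$ be the faces spanned by the vertices below and above
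the plaque. The plaque crosses each segment from $\sigma^-$ to $\sigma^+$ exactly once. This
identifies its intersection with $\sigma$ with the convex cell $\sigma^-\times\sigma^+$.

Subdivide these cells barycentrically. Map them to a fixed simplex $\Delta\subset\R^p$,
sending the barycenter of each $i$-dimensional cell to the $i$th vertex. Then flip, always
using the same homeomorphism from $\Delta$ to the closure of its complement.

Let $D_v$ be the intersection of the closed star of a vertex $v$ with the plaque through $v$.
We have defined a continuous map $\phi$ away from the interiors of the $D_v$. After a small
perturbation of the vertices, the $D_v$ are disjoint. Let $N_v$ be the part of the closed star
where $|H-H(v)|\le\epsilon$. For small $\epsilon$ these boxes are disjoint too.

\medskip

{\bf The boxes are products.} On the star of $v$, let $H_0$ be the simplexwise affine function
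that agrees with $H$ at the vertices. Consider the flow that multiplies the barycentric
coordinate of each vertex $v'$ by $e^{tH(v')}$ and renormalizes. Its velocity is a positive
combination of upward edge vectors. So $H$ and $H_0$ both increase strictly along each
nonconstant orbit, with the same limiting values. Sliding points along orbits thus gives a
bijection of the star carrying $H$ to $H_0$. It is a homeomorphism, because a limit of orbits
is a chain of orbits, along which $H$ and $H_0$ are still strictly increasing.

Next, the derivative of the triangulation at $v$ identifies the star with a star-shaped
polyhedron in $T_vX$. After rescaling its edges, $H_0-H(v)$ becomes linear. Slices of this
polyhedron near $v$ are cones over spheres of a fixed combinatorial type. Hence
$N_v\cong B\times[-\epsilon,\epsilon]$ by a height-preserving homeomorphism, and the cell
complexes on its top and bottom are PL balls with the same boundary complex.

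By coning, we adjust this homeomorphism so that it agrees with the cell coordinates on the
sides, and is PL in these coordinates on the top and bottom. Then $\phi$ is independent of
height on the sides. On the top and bottom it is given by maps $f_v^+$ and $f_v^-$ to which
Lemma~\ref{stable} applies. So $f_v^+$ plumbed $k_v^+$ times is isotopic to $f_v^-$ plumbed
$k_v^-$ times, for some integers $k_v^\pm\ge0$.

\medskip

{\bf Supplying the plumbings.} Let $n_v^\pm$ be the degree of $f_v^\pm$ over the center of
$\Delta$. It is the number of simplices that were not flipped, and
$n_v^++k_v^+=n_v^-+k_v^-$. Each $p$-cell $\sigma^-\times\sigma^+$ occurs at the top of exactly
one box, that of the highest vertex of $\sigma^-$. It also occurs at the bottom of exactly
one box, that of the lowest vertex of $\sigma^+$. Hence $\sum n_v^+=\sum n_v^-$, and so
$\sum k_v^+=\sum k_v^-$.

By tautness, any two points of $X$ are joined by an upward transverse arc
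\cite{Goodman, Sullivan_cycles}. The same is true inside the open set $O$ of regular points
that lie outside the boxes. Indeed $O$ meets each leaf in a nonempty connected set. So each
short piece of an arc can be slid along leaves into $O$, and consecutive pieces can be
rejoined by leafwise paths in $O$, tilted to become transverse.

Take an embedded upward arc of regular points from the top of one box to the bottom of
another, with interior in $O$. Plumb $\phi$ along a small leafwise ball about each point of
the arc, using a continuous family of M\"obius transformations. Repeat, choosing each arc in
the regular set of the current map, until $k_v^+$ arcs start on the top of $N_v$ and $k_v^-$
arcs end on its bottom, for every $v$. The equality of sums makes this possible.

The maps on the top and bottom of each box are now isotopic, and we fill in the box with an
isotopy. The resulting map $X\to S^p$ is continuous, and is a piecewise embedding on each leaf.
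\end{proof}

\subsection{Holomorphic sections}\label{holomorphic}

Call a closed set $A\subset X$ {\em thin} if, near each of its points, it is contained in the
support of a locally defined multi-transversal. Closed subsets and finite unions of thin sets
are thin. The first lemma holds for any $p$.

\begin{lemma}[Flat partitions of unity]\label{flat}
Let $A$ be thin. Subordinate to any open cover of $X$, there is a finite continuous partition
of unity on a neighborhood of $A$ whose members are locally constant along leaves.
\end{lemma}
\begin{proof}
Each point of $A$ has a small closed flow box neighborhood $D\times T$ whose side
$\partial D\times T$ misses $A$. Take a bump function on $T$, regard it as a function on the
box, and extend it by zero. Away from the side it is continuous and leafwise locally
constant. Finitely many such functions have positive sum on $A$. Divide by this sum.
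\end{proof}

Now let $p=2$, and give the leaves a complex structure, so that $X$ has flow boxes with
coordinates $(z,\tau)$ whose transitions are holomorphic in $z$. Such structures always exist
\cite{Ghys}. {\em Holomorphic} will mean continuous on $X$ and holomorphic on leaves. Let $L$
be a holomorphic line bundle with a smooth metric of positive curvature. Thus a local
holomorphic frame has squared norm $e^{-f}$, with $f_{z\bar z}>0$.

\begin{lemma}[Solving $\dbar$]\label{dbar}
There is a constant $K$ such that, for all large $k$ and every continuous $L^k$-valued
leafwise $(0,1)$-form $\eta$, there is a continuous section $u$ with $\dbar u=\eta$ weakly on
leaves and $\sup|u|\le K\sup|\eta|$.
\end{lemma}
\begin{proof}
Take a finite partition of unity $\chi_a$ subordinate to flow boxes with holomorphic frames.
On a plaque of such a box, put
$$f^w(z):=f(w)+2f_z(w)(z-w)+f_{zz}(w)(z-w)^2 .$$
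By Taylor's theorem there are $c,r>0$ with $f(z)-\operatorname{Re}f^w(z)\ge2c|z-w|^2$ for
$|z-w|\le r$. Let $\rho$ be a cutoff function supported in $[0,r)$ and equal to 1 on
$[0,r/2]$. Define
$$S_a\eta(z):=\frac1\pi\int\rho(|z-w|)\,
\frac{e^{k(f^w(z)-f(w))/2}}{z-w}\,(\chi_a\eta)(w)\,dA(w).$$
For small $r$ this is a continuous section supported in the box. Measured in the metric of
$L^k$, the exponential factor has norm at most $e^{-kc|z-w|^2}$. So $S_a$ is bounded
independently of $k$. Moreover $\dbar S_a\eta=\chi_a\eta+R_a\eta$, where $R_a$ comes from
differentiating $\rho$, and has norm $O(e^{-kcr^2/4})$. Put $S=\sum S_a$, $R=\sum R_a$, and
$u=S(1+R)^{-1}\eta$.
\end{proof}

\begin{lemma}[Avoiding a thin set]\label{avoid}
Let $A$ be thin, and suppose $L$ is topologically trivial over $A$. For all large $k$ there
is a holomorphic section of $L^k$ with no zero on $A$.
\end{lemma}
\begin{proof}
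Let $s_0$ be a continuous frame near $A$. Cover $A$ by small boxes carrying holomorphic frames
$s_a$ with $|s_a/s_0-1|<1/2$, and let $\rho_a$ be a partition of unity from Lemma~\ref{flat}.
Then
$$s:=s_0\exp\sum_a\rho_a\log(s_a/s_0)$$
is a frame near $A$. Locally it equals $s_b\exp\sum_a\rho_a\log(s_a/s_b)$, so it is
holomorphic. Let $\chi$ be a smooth function, supported where $s$ is defined and equal to 1
near $A$.

Next we change the metric to make $s$ large on $A$. Since $A$ is thin, it is covered by
finitely many boxes $D_a\times T_a$, inside the set where $\chi=1$, with the following
property. In each box $A$ lies in the zero set of a monic polynomial $P_a$ in $z$, whose
coefficients are continuous in $\tau$ and whose roots stay in a compact subset of $D_a$. Let
$\kappa_a(z)$ be a cutoff on $D_a$ equal to 1 near this subset. Let $\lambda_a(\tau)$ be bump
functions such that the sets $D_a\times\{\lambda_a>0\}$ cover $A$. For $0<t<1$ put
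$$G_t:=\sum_a\lambda_a\kappa_a\log(|P_a|^2+t).$$
Each term is subharmonic where $\kappa_a=1$, and is bounded in $C^2$ elsewhere. So the
leafwise Laplacian of $G_t$ is bounded below independently of $t$. As $t\to0$, the function
$G_t$ tends to $-\infty$ uniformly on $A$, and it is always zero on the support of $d\chi$.

Multiply the squared norm on $L$ by $e^{-\epsilon G_t}$. For a fixed small $\epsilon$ the
curvature stays positive for every $t$. Fix $t$ so small that the minimum of $|s|$ on $A$ is
more than twice its maximum $b$ on the support of $d\chi$. Lemma~\ref{dbar}, applied to the
new metric, gives $u$ with $\dbar u=s^k\,\dbar\chi$ and $|u|=O(b^k)$. Then $\chi s^k-u$ is
holomorphic, and for large $k$ it has no zero on $A$.
\end{proof}

The case $n=1$ of the next theorem completes the proof of Theorem~\ref{Theorem_B}.

\begin{theorem}[Base point freeness]\label{free}
Let $n\ge1$, and let $\alpha\in H^2(X;\Q)$ be positive with $\alpha^{n+1}=0$. There is a
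holomorphic map $X\to\CP^n$, nonconstant on every leaf, which pulls the hyperplane class back
to a positive multiple of $\alpha$.
\end{theorem}
\begin{proof}
Take $X\subset\R^N$ and $\omega$ from Lemma~\ref{forms}. On a small compact polyhedral
neighborhood $U$ of $X$, the class $[\omega]$ is rational and its $(n+1)$st power vanishes.
The rationalization of $\CP^n$ is the homotopy fiber of the $(n+1)$st power map
$K(\Q,2)\to K(\Q,2n+2)$. It is also the mapping telescope of the self-maps
$[z_i]\mapsto[z_i^k]$ of $\CP^n$; see \cite{Sullivan_genetics}. A map from $U$ to the
telescope lands in a finite stage. So there is a map $\psi:U\to\CP^n$ such that
$L:=\psi^*\mathcal O(1)$ has first Chern class a positive multiple of $[\omega]$.

Give $L$ a unitary connection whose Chern form is this multiple of $\omega$. Along the leaves
it defines a holomorphic structure, with positive curvature.

We may take $\psi$ simplicial, with $y=[1:0:\dots:0]$ interior to a top-dimensional simplex.
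Then $\psi^{-1}(y)$ is a polyhedron of dimension at most $N-2$. By the Jiggling Lemma we may
assume, after a homotopy, that near $X$ it lies in finitely many affine $(N-2)$-simplices
transverse to the leaves. Hence $A_0:=X\cap\psi^{-1}(y)$ is thin, and $L$ is trivial over it.

Enlarge $A_0$ to a thin set $A$ that meets every leaf, as follows. Take a finite cover of $X$
by compact flow boxes $D\times T$, and treat them in turn. Cover $T$ by small compact sets
$T_j$, and add transversals $z_j\times T_j$, with distinct $z_j$, that miss the set built so
far. Since the pieces are disjoint and small, $L$ is trivial over $A$.

By Lemma~\ref{avoid}, some $L^k$ has a holomorphic section $s_0$ with no zero on $A$. It does
not vanish identically on any leaf, so its zero set $Z$ is thin, by Rouch\'e's theorem.
Also $\psi(Z)$ misses $y$, so it is covered by the $n$ affine charts $z_i\ne0$ with $i\ge1$.
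Thus $Z$ is the union of $n$ thin sets $Z_i$ over each of which $L$ is trivial. Apply
Lemma~\ref{avoid} again. For large $l$ there are holomorphic sections $s_i$ of $L^{kl}$ with no
zero on $Z_i$. The sections $s_0^l,s_1,\dots,s_n$ have no common zero, and define our map.

Suppose the map were constant on a leaf. Then one of these sections, say $s$, would have no
zero on the closure of that leaf. The function $-\log|s|$ would be strictly subharmonic on
the leaves of this compact set, and would attain a maximum, which is impossible.
\end{proof}

\section{Homological Invariants}

Let $m$ be a multi-transversal with support $Z$. We say that $m$ {\em represents}
$\alpha\in H^p(X)$ if $\alpha$ is the image of a class in $H^p(X,X-Z)$ whose degree on a small
leafwise ball about each point $x\in Z$ is $m(x)$. For example, the multi-transversal cut out
by a positive integral cycle in \S~\ref{polyhedral} represents the class of that cycle. Given
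a foliation cycle $\mu$, we write $\int m\,d\mu$ for the total mass of the measure obtained in
each flow box by summing $m$ over plaques and integrating against $\mu$.

\begin{proposition}[Counting formula]\label{counting}
Every multi-transversal $m$ represents some class $\alpha\in H^p(X;\R)$. For any such class
and any foliation cycle $\mu$,
$$\alpha[\mu]=\int m\,d\mu .$$
Consequently $\alpha$ is positive if $m$ is total.
\end{proposition}
\begin{proof}
Embed $X$ in $\R^N$. Let $G$ be the Grassmannian of oriented $p$-planes, let $Y$ be the Thom
space of its tautological bundle, and let $t\in H^p(Y,Y-G;\R)$ be the Thom class. Fix a small
$r>0$. For $z$ within distance $r$ of $x$ in the same leaf, project $x-z$ to $T_x\F$. Stretch
radially so that vectors of length at least $r/3$ go to the base point, and call the result
$s(x,z)\in Y$.

The points $s(x,z)$, taken with multiplicity $m(z)$ and padded with copies of the base point,
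define a continuous map from $X$ to a symmetric product $Y^k/\mathfrak S_k$. The invariant
class $\sum_i\mathrm{pr}_i^*t\in H^p(Y^k,(Y-G)^k;\R)$ descends to this quotient. Its pullback
lies in $H^p(X,X-Z;\R)$ and has local degrees $m$.

Now let $\alpha$ be any class that $m$ represents. Apply Lemma~\ref{flat} to $Z$ and a cover
by flow boxes, getting functions $\rho_a$ on a neighborhood $W$. The relative class gives a
leafwise form $\Theta$ representing $\alpha$, and a primitive of $\Theta$ on $X-Z$. Cutting
off the primitive and subtracting its differential, we may assume that $\Theta$ has compact
support in $W$. Since $\rho_a$ is leafwise locally constant, Stokes' theorem shows that the
integral of $\rho_a\Theta$ over a plaque is the sum of $\rho_am$ over that plaque. Integrate
against $\mu$ and sum over $a$.

Finally, the support of $\mu$ is a nonempty union of leaves. If $m$ is total, it is positive
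at a point of this support, and so the integral is positive.
\end{proof}

\section{Which classes are realized?}

\subsection{Transversals}

The construction of \S~\ref{polyhedral} controls the cohomology class, and gives more than
Theorem~\ref{Theorem_A}.

\begin{theorem}[Realization]\label{realization}
A class $\alpha\in H^p(X;\Z)$ is positive if and only if some positive multiple of it is
represented by a total multi-transversal. In that case, for every $\beta\in H^p(X;\Z)$ there
is $k>0$ such that $\beta+k\alpha$ is represented by a total multi-transversal.
\end{theorem}
\begin{proof}
The first statement follows from Propositions~\ref{cycles} and~\ref{counting}; any torsion
discrepancy is removed by taking a further multiple. For the second, represent $\beta$ by an
integral polyhedral cycle $z$ near $X$. By the Jiggling Lemma we may assume that its simplices
are transverse to $\xi$, and we orient them positively. Proposition~\ref{cycles} gives a
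positive cycle $Z$, in a multiple of the class $\alpha$, that contains all of them. For large
$l$ the cycle $z+lZ$ is positive and meets every leaf.
\end{proof}

Taking $\alpha=0$ gives a statement in which no multiples are needed.

\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item{$\F$ has no foliation cycle;}
\item{some total multi-transversal represents $0$; and}
\item{every class in $H^p(X;\Z)$ is represented by a total multi-transversal.}
\end{enumerate}
\end{corollary}

\subsection{Maps}

Suppose the leaves are Riemann surfaces. A holomorphic map $X\to\CP^n$ that is nonconstant on
leaves pulls the Fubini--Study form back to a form that is positive off a discrete subset of
each leaf. So it pulls the hyperplane class back to a positive class. Together with
Theorem~\ref{free}, this gives the following.

\begin{corollary}
The least $n\ge1$ for which there is a holomorphic map $X\to\CP^n$, nonconstant on every leaf,
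is the least $n\ge1$ for which some positive rational class satisfies $\alpha^{n+1}=0$. In
particular it does not depend on the complex structure of the leaves.
\end{corollary}

For the twistor fibration this number is 3. For a lamination without foliation cycles it is 1.

One case of the branched covering problem is left open.

\begin{question}
Let $p\ge3$, and let $\F$ have codimension at least 2. If some positive rational class has
square zero, is there a leafwise branched cover $X\to S^p$?
\end{question}

Theorem~\ref{Theorem_A} provides candidates for the fibers of such a map. To carry out the
argument of \S~\ref{Alexander}, one would need at least a version of Lemma~\ref{stable} for
families with several parameters.

\section{Acknowledgments}

From Calegari's paper \cite{Calegari} we have taken the question, the use of a triangulation
transverse to the foliation, and the idea of plumbing along transversals. Flipping negative
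simplices is Alexander's device \cite{Alexander}. Deformations of cubical Alexander maps in
all dimensions were studied by Pankka and Wu \cite{Pankka_Wu}. Polyhedral chains with
prescribed tangent planes were constructed in flat space by Burago and Ivanov
\cite{Burago_Ivanov}, and by De Rosa, Lei and Young \cite{DLY}; Step~2 of
Proposition~\ref{cycles} is in the same spirit, and Step~3 adapts Thurston's jiggling. The
kernel in Lemma~\ref{dbar} is built from the familiar Gaussian peak sections, whose use on
laminations follows Deroin \cite{Deroin}.

\end{document}
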